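# Dephased free fermions have no Rényi-2 transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on-site dephasing of finite strength never drives a fermionic Gaussian state through a Rényi-2 phase transition. The state may be pure or mixed, gapped or gapless, with or without pairing, and the dimension is arbitrary. The purity has only real zeros in a natural parameter, and truncated correlations of local observables are absolutely summable with a universal bound. The thermodynamic limit exists and is analytic. If the initial covariance decays exponentially, then so do the correlations and the Rényi-2 conditional mutual information.

The proof rests on a contraction principle for linear functionals on Clifford algebras.

In Appendix A, we show that partial Gutzwiller projection of a Slater or BCS state cannot create long-range order. In Appendix B, we treat sites with several orbitals.

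## 1. The transition problem for dephased fermions

### 1.1. Statement of the result

Let $\Lambda$ be a finite set with one fermion mode $c_x$ at each site. Set

$$\gamma_{x,1}=c_x+c_x^*,\qquad \gamma_{x,2}=-i(c_x-c_x^*),\qquad Z_x=i\gamma_{x,1}\gamma_{x,2}=2c_x^*c_x-1 .$$

For an ordered set $S=(a_1,\dots,a_{2k})$ of distinct indices, put $\gamma_S=i^k\gamma_{a_1}\cdots\gamma_{a_{2k}}$. An even density matrix $\rho_0$ is called *Gaussian* if $\operatorname{Tr}\rho_0\gamma_S=\operatorname{Pf}\Gamma_S$ for all $S$, where $\Gamma$ is a real antisymmetric matrix, the *covariance*. The possible covariances are those with $\|\Gamma\|\le1$, see [Br]. Fermi seas, Chern insulators, BCS states and Gibbs states of quadratic Hamiltonians are Gaussian.

*Dephasing* at $x$ is the map

$$E_x(Y)=\frac{1+q_x}{2}\,Y+\frac{1-q_x}{2}\,Z_xYZ_x .$$

Put $E_X=\prod_{x\in X}E_x$ and $\rho=E_\Lambda(\rho_0)$. For $q_x=e^{-t}$ this is the solution at time $t$ of $\dot\rho=-\sum_x[c_x^*c_x,[c_x^*c_x,\rho]]$. The state $\rho$ is in general not Gaussian.

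An *observable supported in* $X$ is a map $A(Y)=aYa'$, where $a,a'$ are operators of norm at most one in the modes of $X$, both even or both odd. Its *Rényi-2 expectation* and the *truncated correlation* of two observables are

$$\langle A\rangle=\frac{\operatorname{Tr}\rho A(\rho)}{\operatorname{Tr}\rho^2},\qquad \langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle .$$

Local noise can make $|\Lambda|^{-1}\log\operatorname{Tr}\rho^2$ singular at a finite strength as $\Lambda$ grows, and can create long-range order in these expectations. This happens for the toric code and the Ising paramagnet [FBAV, LJX]. It is a standard diagnostic of strong-to-weak symmetry breaking [LMZ]. For free fermions, dephasing for infinite time is a Gutzwiller projection of a doubled state, and it has been argued to produce new phases [SSB]. The problem is whether a transition can occur at a finite time. We show that it cannot.

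**Theorem 1.1.** *Let $\rho_0$ be Gaussian. Then $\operatorname{Tr}\rho^2\ne0$ for all complex $q_x$ with $\operatorname{Re}q_x^2>0$.*

Suppose that all $q_x$ equal $q$. In the occupation basis, $\operatorname{Tr}\rho^2=\sum_{I,J}|\rho_0(I,J)|^2q^{2|I\triangle J|}$, and only even $|I\triangle J|$ occur. Thus the purity is a polynomial in $q^4$ whose zeros are all real and negative.

**Theorem 1.2.** *Let $\rho_0$ be Gaussian and $0<q\le q_x\le1$. Let $A,B_1,\dots,B_n$ be observables supported in pairwise disjoint sets of at most $m$ sites each. Then*

$$\sum_{j=1}^n|\langle A;B_j\rangle|\le (2/q)^{4m}.$$

No geometry and no decay of $\Gamma$ are assumed. So no local order parameter acquires long-range order, or even a divergent susceptibility, at finite time.

For example, let $\rho_0$ be a Slater determinant, $A(Y)=c_x^*Yc_x$ and $B_y(Y)=c_yYc_y^*$. Then $\langle A\rangle=0$, and $\langle AB_y\rangle$ is the Rényi-2 correlator of strong-to-weak $U(1)$ symmetry breaking. By Theorem 1.2, its sum over $y\ne x$ cannot reach $\varepsilon|\Lambda|$ before the time $\frac14\log(\varepsilon|\Lambda|/16)$.

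### 1.2. Infinite systems

Let $\Lambda$ be countable and let $\Gamma$ be a real antisymmetric matrix with $\|\Gamma\|\le1$. For finite sets $V\subset\Lambda'\subset\Lambda$, restrict $\Gamma$ to $\Lambda'$ and dephase the sites of $V$ with parameter $q$. As $\Lambda'\uparrow\Lambda$, the quantities $\langle A\rangle$ and $\operatorname{Tr}\rho^2/\operatorname{Tr}\rho_0^2$ converge, see Section 2.1. Denote the limits by $\langle A\rangle_V$ and $\mathcal Z_V$. Let $\Omega=\{q\neq0:|\arg q|<\pi/4\}$.

**Theorem 1.3.** *For every observable $A$ with finite support, $\langle A\rangle_V$ converges as $V\uparrow\Lambda$ to a holomorphic function of $q\in\Omega$. If $\Lambda=\mathbb Z^d$ and $\Gamma$ is translation invariant, then the entropy production per site, $-|V|^{-1}\log\mathcal Z_V$, converges along cubes to a holomorphic function on $\Omega$.*

### 1.3. States with exponentially decaying covariance

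Let $\Lambda\subset\mathbb Z^d$ be finite, with the $\ell^1$ distance. For $X\subset\Lambda$ let $\rho_X$ be the reduced state and $H(X)=-\log\operatorname{Tr}\rho_X^2$. For disjoint $X_1,X_2,X_3$ with union $X$, set

$$I(X_1:X_3\,|\,X_2)=H(X_1\cup X_2)+H(X_2\cup X_3)-H(X_2)-H(X).$$

**Theorem 1.4.** *Assume that the $2\times2$ blocks of $\Gamma$ satisfy $\|\Gamma_{xy}\|\le Ke^{-\mu|x-y|}$ with $\mu>0$, and that $0<q\le q_x\le1$. Then there are constants $\xi$, $C$, $C_m$, depending only on $d,K,\mu,q$ and, for $C_m$, on $m$, with the following properties.*

1. *If $A,B$ are supported in disjoint sets $X,X'$ of at most $m$ sites, then $|\langle A;B\rangle|\le C_m\,e^{-\operatorname{dist}(X,X')/\xi}$.*
2. *We have $|I(X_1:X_3\,|\,X_2)|\le C\,|X_1\cup X_2\cup X_3|\,e^{-\operatorname{dist}(X_1,X_3)/\xi}$.*

Part 2 says that the Rényi-2 version of the Markov length of [SH] stays finite at all times.

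### 1.4. Earlier work and limitations

For Slater determinants, Theorem 1.1 follows from known results. With equal $q_x$ it follows from a real-rootedness theorem of Anari and Oveis Gharan [AO]. It also follows from Barvinok's treatment of sums of powers of principal minors [Ba]. For weak dephasing, correlation estimates are accessible by fermionic perturbation theory as in [GK]. We are not aware of earlier bounds for general observables that hold at every strength.

Our contraction step is a Clifford algebra form of the Asano–Ruelle method [A, R]. Summability of correlations is deduced from a zero-free region, for classical measures, in [AASV, CLV]. The deduction of exponential decay from analyticity goes back to [PL].

All statements concern Rényi-2 quantities. We make no claim about the von Neumann entropy or the fidelity correlator.

It is essential that the noise operators act on disjoint sets of modes. Indeed, start from the vacuum on $\mathbb Z^2$ and replace the $Z_x$ by the operators $i\gamma_{x,1}\gamma_{y,1}$, one for each edge $xy$. The purity is then proportional to $\sum_F v^{|F|}$, summed over even subgraphs $F$, with $v=(1-q^2)/(1+q^2)$. This is the Ising partition function, whose free energy is singular at $v=\sqrt2-1$.

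### 1.5. Structure of the paper

In Section 2, we express Rényi-2 expectations through a Gaussian functional on a doubled algebra and prove the contraction estimates. In Section 3, we deduce Theorems 1.1–1.4. The appendices give two further settings in which the same proofs apply.

## 2. Stable functionals

### 2.1. The doubled state

Let $\mathcal H$ be the space of operators on the Fock space, with the Hilbert–Schmidt product. Let $\theta$ be the automorphism $\gamma_a\mapsto-\gamma_a$. Define

$$L_aY=\gamma_aY,\qquad R_aY=i\,\theta(Y)\gamma_a .$$

These are pairwise anticommuting self-adjoint unitaries on $\mathcal H$, and $R_aR_bY=Y\gamma_b\gamma_a$.

Call the four operators at $x$, in the order $L_{x,1},L_{x,2},R_{x,2},R_{x,1}$, the *generators* at $x$. Define monomials $\psi_S$ in the generators by the same formula as $\gamma_S$. Let $\mathcal C_X$ be the span of the even monomials in the generators at the sites of $X$. The algebras of disjoint sets commute.

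The monomial $P_x$ formed by all four generators at $x$ acts by $Y\mapsto Z_xYZ_x$. Therefore

$$E_x=\frac{1+q_x}2+\frac{1-q_x}2P_x,\qquad E_x^2=\frac{1+q_x^2}2+\frac{1-q_x^2}2P_x. \tag{2.1}$$

On even $Y$, an observable supported in $X$ agrees with an element of $\mathcal C_X$ of norm at most one. This element is $Y\mapsto aYa'$ for even $a,a'$, and $Y\mapsto a\theta(Y)a'$ for odd $a,a'$. We identify the observable with it.

For any complex antisymmetric matrix $\Xi$ indexed by the generators, define a linear functional by $\omega_\Xi(\psi_S)=\operatorname{Pf}\Xi_S$.

**Lemma 2.1.** *For $O\in\mathcal C_\Lambda$ we have $\operatorname{Tr}\rho_0O(\rho_0)/\operatorname{Tr}\rho_0^2=\omega_{\hat\Gamma}(O)$, where, in blocks corresponding to $L$ and $R$,*

$$\hat\Gamma=(1-\Gamma^2)^{-1}\begin{pmatrix}2\Gamma&-(1+\Gamma^2)\\ 1+\Gamma^2&-2\Gamma\end{pmatrix}. \tag{2.2}$$

*Moreover, $\|\hat\Gamma\|=1$.*

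*Proof.* Put $h=i\Gamma$ and $\gamma(f)=\sum f_a\gamma_a$, and define $L(f)$ and $R(f)$ similarly. After a real orthogonal change of the $\gamma_a$, the state is $\prod_k\frac12(1+\lambda_k\,i\gamma_{2k-1}\gamma_{2k})$. A calculation in one factor gives

$$\gamma((1+h)f)\,\rho_0=\rho_0\,\gamma((1-h)f).$$

So the vector $\rho_0\in\mathcal H$ is annihilated by all the operators $L((1+h)f)+iR((1-h)f)$. Their coefficient vectors form a subspace $W$ of half the total dimension. Hence $\rho_0$ is a Fock vacuum, and Wick's formula holds.

The covariance $\Xi$ of this vacuum is the real antisymmetric matrix such that $i\Xi=1$ on $W$ and $i\Xi=-1$ on $\overline W=W^\perp$. The matrix (2.2) is real, and multiplication shows that $i\hat\Gamma$ fixes $((1+h)f,\ i(1-h)f)$. Thus $\Xi=\hat\Gamma$. $\square$

Writing $\omega=\omega_{\hat\Gamma}$, we obtain

$$\frac{\operatorname{Tr}\rho^2}{\operatorname{Tr}\rho_0^2}=\omega(E_\Lambda^2),\qquad \langle A\rangle=\frac{\omega(E_\Lambda AE_\Lambda)}{\omega(E_\Lambda^2)}. \tag{2.3}$$

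In the setting of Section 1.2, the restrictions of $\Gamma$ converge strongly, and $1\le1-\Gamma^2\le2$. So the entries of (2.2) converge. Hence $\mathcal Z_V$ and $\langle A\rangle_V$ are given by (2.3) with $E_V$ in place of $E_\Lambda$. The denominator is nonzero for $q\in\Omega$ by Lemmas 2.2 and 2.5 below.

### 2.2. Stability and contraction

For a complex antisymmetric matrix $T$ indexed by the generators of a finite set $X$, put

$$G(T)=\sum_S\operatorname{Pf}(T_S)\,\psi_S\in\mathcal C_X .$$

The sum is over subsets of even size, and each term is independent of the ordering of $S$. We have $G(0)=1$ and $G(T\oplus T')=G(T)G(T')$.

Fix $0<r\le1$. A linear functional $\varphi$ on $\mathcal C_X$ is called *$r$-stable* if $\varphi(G(T))\ne0$ whenever $\|T\|<r$. An element $O\in\mathcal C_X$ is called *$r$-admissible* if $\varphi(O)\neq0$ for every $r$-stable $\varphi$.

**Lemma 2.2.** *If $\|\Xi\|\le1/r$, then $\omega_\Xi$ is $r$-stable on every $\mathcal C_X$.*

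*Proof.* Restriction of $\Xi$ to $X$ does not increase its norm. The expansion of the Pfaffian gives

$$\operatorname{Pf}\begin{pmatrix}T&1\\-1&-\Xi\end{pmatrix}=\pm\sum_S\operatorname{Pf}T_S\operatorname{Pf}\Xi_S .$$

Hence $\omega_\Xi(G(T))^2=\det(1-T\Xi)$. This is nonzero because $\|T\Xi\|<1$. $\square$

**Lemma 2.3.** *Let $X,X'$ be disjoint, let $\varphi$ be $r$-stable on $\mathcal C_{X\cup X'}$, and let $O'\in\mathcal C_{X'}$ be $r$-admissible. Then $O\mapsto\varphi(OO')$ is $r$-stable on $\mathcal C_X$.*

*Proof.* Fix $T$ on $X$ with $\|T\|<r$. If $T'$ is a matrix on $X'$ with $\|T'\|<r$, then $\|T\oplus T'\|<r$. So the functional $\varphi(G(T)\,\cdot\,)$ is $r$-stable on $\mathcal C_{X'}$, and it does not vanish at $O'$. $\square$

**Lemma 2.4.** *If $\varphi$ is $r$-stable on $\mathcal C_X$, then*

$$|\varphi(\psi_S)|\le r^{-|S|/2}|\varphi(1)|,\qquad |\varphi(O)|\le(4/r^2)^{|X|}\,\|O\|\,|\varphi(1)|\quad(O\in\mathcal C_X).$$

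*Proof.* Let $|S|=2k>0$. Let $J$ have a block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on each of the $k$ successive pairs of $S$, and zeros elsewhere. The polynomial $\varphi(G(tJ))$ has degree at most $k$. Its constant term is $\varphi(1)$, and its coefficient of $t^k$ is $\varphi(\psi_S)$. All its roots have modulus at least $r$. Taking the product of the roots gives the first inequality.

Write $O=\sum o_S\psi_S$. The monomials are orthonormal for the normalized trace, so $\sum|o_S|^2\le\|O\|^2$. There are at most $16^{|X|}$ of them, so $\sum|o_S|\le4^{|X|}\|O\|$. Since $|S|\le4|X|$, the second inequality follows. $\square$

Put

$$\delta_r(q)=\tfrac12\left(|1+q^2|-r^{-2}|1-q^2|\right).$$

Then $\delta_1(q)>0$ exactly when $\operatorname{Re}q^2>0$, and $\delta_1(q)=q^2$ for $0<q\le1$.

**Lemma 2.5.** *Assume that $\delta_r(q_x)>0$ for all $x\in X$. Then every $r$-stable $\varphi$ on $\mathcal C_X$ satisfies*

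$$|\varphi(E_X^2)|\ge|\varphi(1)|\prod_{x\in X}\delta_r(q_x).$$

*In particular, $E_X^2$ is $r$-admissible.*

*Proof.* For one site, use (2.1) and $|\varphi(P_x)|\le r^{-2}|\varphi(1)|$. In general, pick $x\in X$. By induction and Lemma 2.3, the functional $\varphi(\,\cdot\,E_{X\setminus x}^2)$ is $r$-stable on $\mathcal C_{\{x\}}$. Apply the one-site inequality to it, and then the induction hypothesis. $\square$

**Corollary 2.6.** *Let $\omega$ be $r$-stable on $\mathcal C_\Lambda$ and let $\delta_r(q_x)>0$ for all $x$. For $O\in\mathcal C_X$,*

$$\left|\frac{\omega(E_\Lambda OE_\Lambda)}{\omega(E_\Lambda^2)}\right|\le\|O\|\prod_{x\in X}\frac{4\max(1,|q_x|)^2}{r^2\,\delta_r(q_x)} .$$

*Proof.* The functional $\varphi=\omega(\,\cdot\,E^2_{\Lambda\setminus X})$ is $r$-stable on $\mathcal C_X$, and the quotient equals $\varphi(E_XOE_X)/\varphi(E_X^2)$. Use Lemmas 2.4 and 2.5 and the equality $\|E_x\|=\max(1,|q_x|)$. $\square$

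## 3. Proofs of the theorems

### 3.1. Proof of Theorem 1.1

By Lemmas 2.1 and 2.2, the functional $\omega$ is $1$-stable. Formula (2.3) and Lemma 2.5 give

$$|\operatorname{Tr}\rho^2|\ge\operatorname{Tr}\rho_0^2\,\prod_x\delta_1(q_x)>0 .$$

The theorem is proved.

### 3.2. Proof of Theorem 1.2

Let $X_0,X_1,\dots,X_n$ be the supports of $A,B_1,\dots,B_n$, and let $X'$ be the complement of their union. Put $\varepsilon=(q/2)^{2m}$. Let $\varphi$ be $1$-stable on $\mathcal C_{X_j}$, and let $O\in\mathcal C_{X_j}$ have norm at most one. Lemmas 2.4 and 2.5 give

$$|\varphi(E_{X_j}OE_{X_j})|\le\varepsilon^{-1}|\varphi(E_{X_j}^2)| . \tag{3.1}$$

Hence $O_j(s)=E_{X_j}(1+sB_j)E_{X_j}$ is $1$-admissible for $|s|<\varepsilon$. By repeated use of Lemma 2.3, the functional

$$\varphi_{\mathbf s}=\omega\big(\,\cdot\;O_1(s_1)\cdots O_n(s_n)\,E_{X'}^2\big)$$

is $1$-stable on $\mathcal C_{X_0}$ whenever all $|s_j|<\varepsilon$. By (3.1), the function

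$$F(\mathbf s)=\frac{\varphi_{\mathbf s}(E_{X_0}AE_{X_0})}{\varphi_{\mathbf s}(E_{X_0}^2)}$$

is holomorphic and bounded by $\varepsilon^{-1}$ on this polydisc. By (2.3), $\partial_jF(0)=\langle A;B_j\rangle$.

Choose numbers $\alpha_j$ of modulus one with $\alpha_j\partial_jF(0)=|\partial_jF(0)|$. Cauchy's estimate for $s\mapsto F(\alpha_1s,\dots,\alpha_ns)$ gives $\sum_j|\partial_jF(0)|\le\varepsilon^{-2}$. The theorem is proved.

### 3.3. Proof of Theorem 1.3

Let $c_{00}$ be the space of finitely supported functions on $\Lambda$, with the supremum norm. The next lemma is a form of the Bogdanowicz–Pełczyński theorem [Bo, Pe]. We include a proof.

**Lemma 3.1.** *Let $M$ be a bounded $k$-linear form on $c_{00}$. Let $h_n^1,\dots,h_n^k$ be bounded sequences in $c_{00}$, with $h^1_n\to0$ pointwise. Then $M(h^1_n,\dots,h_n^k)\to0$.*

*Proof.* We use induction on $k$. Suppose that the values stay away from zero along a subsequence. We may assume that all $k$ sequences converge pointwise.

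Let $k\ge2$. For fixed $l$, the induction hypothesis gives $M(h^1_n,h^2_l,h^3_n,\dots,h_n^k)\to0$. Pass to a sufficiently sparse subsequence $n_l$ and replace $h^2_{n_l}$ by $h^2_{n_l}-h^2_l$. The values still stay away from zero, and the second argument now tends to zero pointwise. Treat the remaining arguments in the same way.

Thus, for any $k\ge1$, we may assume that all arguments tend to zero pointwise. After passing to a subsequence and making changes of arbitrarily small norm, we may also assume that functions with different $n$ have disjoint supports.

Let $M_n$ denote the $n$-th value. Take independent random signs $\epsilon_n^i$ for $i\geq2$, and put $\epsilon^1_n=(|M_n|/M_n)\prod_{i\ge2}\epsilon_n^i$. Then

$$\sum_{n\le N}|M_n|=\mathbb E\,M\Big(\sum_{n\le N}\epsilon_n^1h_n^1,\dots,\sum_{n\le N}\epsilon_n^kh_n^k\Big).$$

The right side is bounded in $N$, which is a contradiction. $\square$

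For $h\in c_{00}$ with $\|h\|\le1/2$, let $F(h)$ be the value of $\langle A\rangle$ at $q_x=1+h_x$. By Corollary 2.6, $F$ is bounded, and it is holomorphic in any finite set of the variables. By Cauchy's estimate and polarization, its homogeneous part of degree $k$ is $M_k(h,\dots,h)$ for a bounded symmetric $k$-linear form $M_k$.

The $k$-th Taylor coefficient of $\langle A\rangle_V$ at $q=1$ is $M_k(1_V,\dots,1_V)$. Suppose that $1_{V_n}$ and $1_{V_n'}$ both tend to $1$ pointwise. The difference of the corresponding coefficients is a sum of $k$ terms, each with an argument $1_{V_n}-1_{V_n'}$. It tends to zero by Lemma 3.1.

Hence every Taylor coefficient has a limit that does not depend on the sequence $V_n$. By Corollary 2.6, the functions $\langle A\rangle_V$ are locally bounded on $\Omega$, uniformly in $V$. Vitali's theorem gives locally uniform convergence.

For the second statement, differentiate (2.1) to get

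$$\frac{d}{dq}\log\mathcal Z_V=\frac1q\sum_{x\in V}\big(1-\langle P_x\rangle_V\big),\qquad \log\mathcal Z_V\big|_{q=1}=0 .$$

By translation invariance, $\langle P_x\rangle_V=\langle P_0\rangle_{V-x}$. This converges locally uniformly in $q$ as the distance from $x$ to the complement of $V$ grows. The terms are locally bounded, and the sites near the boundary of a cube form a vanishing fraction. So the derivative divided by $|V|$ converges locally uniformly on $\Omega$. Integration from $q=1$ proves the theorem.

### 3.4. Proof of Theorem 1.4

Choose $r<1$ with $\delta_r(q)>0$. Then $\delta_r(q_x)\ge\delta_r(q)$ for all $x$. Deform the covariance by

$$\Gamma(\zeta)_{xy}=\zeta^{|x-y|}\,\Gamma_{xy}.$$

For $0\le\zeta\le1$, the matrix $(\zeta^{|x-y|})$ is positive semidefinite with unit diagonal. Entrywise multiplication by such a matrix does not increase the operator norm. Hence $\Gamma(\zeta)$ is a covariance for these $\zeta$.

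For $|\zeta|\le e^{\mu/2}$, the norm of $d\Gamma(\zeta)/d\zeta$ is bounded in terms of $d,K,\mu$. Therefore there is $\eta>0$, depending only on $d,K,\mu,q$, such that on the complex $\eta$-neighbourhood $U$ of $[0,1]$

$$\|1-\Gamma(\zeta)^2\|\le3,\qquad\|(1-\Gamma(\zeta)^2)^{-1}\|\le2,\qquad\|\hat\Gamma(\zeta)\|\le1/r. \tag{3.2}$$

Here $\hat\Gamma(\zeta)$ is defined by (2.2). The same $\eta$ works for the restriction of $\Gamma$ to any subset of $\Lambda$. By Lemma 2.2, the functional $\omega_{\hat\Gamma(\zeta)}$ is $r$-stable for $\zeta\in U$.

Let $w$ be a conformal map of $U$ onto the unit disc with $w(0)=0$. Define $\xi$ by $|w(1)|=e^{-1/\xi}$.

The *graph* of $\Gamma$ has an edge $xy$ whenever $x\ne y$ and $\Gamma_{xy}\ne0$.

**Lemma 3.2.** *Fix the diagonal blocks of $\Gamma$, and let $f$ be a function of the remaining blocks, holomorphic near zero. Assume that $f$ vanishes whenever the graph has no path from $X$ to $X'$. Then $f(\Gamma(\zeta))$ vanishes at $\zeta=0$ to order at least $\operatorname{dist}(X,X')$.*

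*Proof.* Take a monomial with nonzero coefficient in the Taylor series of $f$, and set all variables absent from it to zero. The resulting function is not identically zero. So the edges occurring in the monomial contain a path from $X$ to $X'$. The power of $\zeta$ carried by the monomial is at least the total length of this path. $\square$

*Proof of part 1.* Let $f(\zeta)$ be $\langle A;B\rangle$, computed by (2.3) from $\hat\Gamma(\zeta)$. By Corollary 2.6, $f$ is holomorphic on $U$ and bounded by a constant $C_m$.

Suppose that the graph has no path from $X$ to $X'$. Then $\hat\Gamma$ is block diagonal for a partition of $\Lambda$ that separates $X$ from $X'$. All Pfaffians factor, and $\langle A;B\rangle=0$. So Lemma 3.2 applies. The Schwarz lemma in the coordinate $w$ gives $|f(1)|\le C_m|w(1)|^{\operatorname{dist}(X,X')}$.

*Proof of part 2.* For $Y\subset\Lambda$, the state $\rho_Y$ is obtained by dephasing the Gaussian state with the restricted covariance $\Gamma_Y$. Its purity is

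$$z_Y=2^{-|Y|}\Big(\sum_S\big(\operatorname{Pf}(\Gamma_Y)_S\big)^2\Big)\ \omega_{\hat\Gamma_Y}(E_Y^2).$$

Use this formula to define $z_Y(\zeta)$ on $U$. By the identity in the proof of Lemma 2.2, the square of the sum is $\det(1-\Gamma_Y^2)$. Hence (3.2) and Lemmas 2.4 and 2.5 give

$$e^{-C'|Y|}\le|z_Y(\zeta)|\le e^{C'|Y|}\qquad(\zeta\in U),$$

where $C'$ depends only on $q$ and $r$.

Let $X=X_1\cup X_2\cup X_3$ and

$$F=\frac{z_{X_2}\,z_X}{z_{X_1\cup X_2}\,z_{X_2\cup X_3}} .$$

The quantities $z_Y$ factor over the components of the graph. A component that misses $X_1$ or misses $X_3$ contributes the factor $1$ to $F$. By Lemma 3.2, $F-1$ vanishes at $\zeta=0$ to order at least $\ell=\operatorname{dist}(X_1,X_3)$.

The domain $U$ is simply connected, so $\log F$ has a holomorphic branch vanishing at $0$. It is real on $[0,1]$, and its value at $1$ is $I(X_1:X_3|X_2)$. Its real part is at most $4C'|X|$. By Carathéodory's inequality, its Taylor coefficients in $w$ have modulus at most $8C'|X|$. Those of index less than $\ell$ vanish. Therefore

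$$|I(X_1:X_3\,|\,X_2)|\le 8C'|X|\,\frac{|w(1)|^{\ell}}{1-|w(1)|}.$$

The theorem is proved.

## Appendix A

Consider electrons with modes $c_{x\uparrow},c_{x\downarrow}$ on a finite set $\Lambda$. Let $\Psi$ be a Gaussian vector, for instance a Slater determinant or a BCS state. The *Gutzwiller state* [G] with parameter $0<g\le1$ is the normalization of

$$\Psi_g=\prod_x g^{\,n_{x\uparrow}n_{x\downarrow}}\,\Psi .$$

Denote its ordinary truncated correlations by $\langle A;B\rangle_g$.

**Theorem A.1.** *Let $A,B_1,\dots,B_n$ be even operators of norm at most one, supported in pairwise disjoint sets of at most $m$ sites. Then*

$$\sum_j|\langle A;B_j\rangle_g|\le(4/g)^{2m}.$$

*If $\Lambda\subset\mathbb Z^d$ and $\Psi$ is a Slater determinant with exponentially decaying covariance, then the estimate of Theorem 1.4, part 1, holds for $\langle A;B\rangle_g$.*

*Proof.* Put $q=\sqrt g$, $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $N=\sum n_x$. Then

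$$g^{\,n_{x\uparrow}n_{x\downarrow}}=q^{(n_x-1)^2}\,q^{\,n_x-1}.$$

Conjugation by $q^N$ preserves the space of linear forms in $c,c^*$. So $q^N\Psi$ is annihilated by half of this space and is again a Gaussian vector. Let $\omega$ be its state. By Lemma 2.2, $\omega$ is $1$-stable.

Take the four Majorana operators at $x$ as generators, ordered so that $P_x=-Z_{x\uparrow}Z_{x\downarrow}$. Then $q^{(n_x-1)^2}$ is the operator $E_x$ of (2.1), and expectations in $\Psi_g$ have the form (2.3). The argument of Section 3.2 gives the first statement.

For a Slater determinant, $q^N\Psi$ is a multiple of $\Psi$. The second statement follows from Section 3.4, with the deformation applied directly to the covariance of $\omega$. $\square$

Thus on-site projection with $g>0$ cannot spontaneously generate magnetic, bond or pairing order. Such order can appear only at the full projection $g=0$.

## Appendix B

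Let every site carry $k$ modes, and let the noise couple to their total number $N_x$. The equation $\dot\rho=-\sum_x[N_x,[N_x,\rho]]$ gives

$$E_x=q_x^{\,\nu_x^2},\qquad \nu_x(Y)=[N_x,Y].$$

**Theorem B.1.** *Theorems 1.1–1.4 hold in this setting with the following changes.*

- *The admissible set of complex parameters is a neighbourhood of $(0,1]$ that depends only on $k$.*
- *The bound in Theorem 1.2 is a constant depending only on $k,m,q$.*
- *The constants in Theorem 1.4 depend also on $k$.*

*Proof.* There are now $4k$ generators per site, and Lemma 2.4 holds with $k|X|$ in place of $|X|$. We need a replacement for the one-site case of Lemma 2.5.

Write $\nu_x=\frac12(\sigma_1+\dots+\sigma_{2k})$. Here the $\sigma_i$ are the maps $Y\mapsto ZY$ and $Y\mapsto-YZ$ for the $k$ modes at $x$. They are monomials $\psi_S$ on disjoint pairs of generators.

By Laguerre's theorem, multiplying the $j$-th coefficient of a real-rooted polynomial by $e^{-\alpha j^2}$, $\alpha\ge0$, preserves real-rootedness [RS]. Hence for $0<q\le1$

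$$\sum_{j=0}^{2k}\binom{2k}{j}q^{2(j-k)^2}u^j=q^{2k^2}\prod_{i=1}^{2k}(1+u_iu),\qquad u_i>0 .$$

On a simply connected complex neighbourhood of $(0,1]$ we still have $\operatorname{Re}u_i>0$. So the numbers $t_i=(u_i-1)/(u_i+1)$ satisfy $\tau=\max|t_i|<1$. Comparing the two sides on the joint eigenspaces of the $\sigma_i$, we get

$$E_x^2=\frac{b}{(2k)!}\sum_{\pi\in S_{2k}}\prod_{i=1}^{2k}(1+t_{\pi(i)}\sigma_i),\qquad b=q^{2k^2}\prod_i\frac{1+u_i}2\ne0 .$$

Let $\varphi$ be $r$-stable with $r>\tau$. Then $\varphi(E_x^2)/b$ is a symmetric multi-affine polynomial in $t_1,\dots,t_{2k}$. By the Grace–Walsh–Szegő theorem [RS], its value at points of the disc $|t|\le\tau$ equals its value at $(t,\dots,t)$ for some $t$ in this disc.

On the diagonal the polynomial is $\varphi(G(tJ))$ for a matrix $J$ of norm one. This has degree at most $2k$ and no zeros in $|t|<r$. Therefore

$$|\varphi(E_x^2)|\ge|b|\,(1-\tau/r)^{2k}\,|\varphi(1)| .$$

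Both $b$ and $\tau$ depend continuously on $q$. With this inequality in place of the one-site estimate, the proofs of Lemma 2.5, Corollary 2.6 and Section 3 apply. In Section 3.3, replace the radius $1/2$ by a smaller one, and replace $1-P_x$ by $2\nu_x^2$, which is a linear combination of observables. $\square$

## References

[AASV] Y. Alimohammadi, N. Anari, K. Shiragur, T.-D. Vuong, *Fractionally log-concave and sector-stable polynomials: counting planar matchings and more*, STOC 2021.

[AO] N. Anari, S. Oveis Gharan, *The Kadison–Singer problem for strongly Rayleigh measures and applications to asymmetric TSP*, preprint, 2014.

[A] T. Asano, *Theorems on the partition functions of the Heisenberg ferromagnets*, J. Phys. Soc. Japan 29 (1970).

[Ba] A. Barvinok, *Stability and complexity of mixed discriminants*, Math. Comp. 89 (2020).

[Bo] W. Bogdanowicz, *On the weak continuity of the polynomial functionals defined on the space $c_0$*, Bull. Acad. Polon. Sci. 5 (1957).

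[Br] S. Bravyi, *Lagrangian representation for fermionic linear optics*, Quantum Inf. Comput. 5 (2005).

[CLV] Z. Chen, K. Liu, E. Vigoda, *Spectral independence via stability with applications to Holant-type problems*, FOCS 2021.

[FBAV] R. Fan, Y. Bao, E. Altman, A. Vishwanath, *Diagnostics of mixed-state topological order and breakdown of quantum memory*, PRX Quantum 5 (2024).

[GK] K. Gawędzki, A. Kupiainen, *Gross–Neveu model through convergent perturbation expansions*, Comm. Math. Phys. 102 (1985).

[G] M. Gutzwiller, *Effect of correlation on the ferromagnetism of transition metals*, Phys. Rev. Lett. 10 (1963).

[LJX] J. Y. Lee, C.-M. Jian, C. Xu, *Quantum criticality under decoherence or weak measurement*, PRX Quantum 4 (2023).

[LMZ] L. Lessa, R. Ma, J.-H. Zhang, Z. Bi, M. Cheng, C. Wang, *Strong-to-weak spontaneous symmetry breaking in mixed quantum states*, PRX Quantum 6 (2025).

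[Pe] A. Pełczyński, *A property of multilinear operations*, Studia Math. 16 (1957).

[PL] O. Penrose, J. Lebowitz, *On the exponential decay of correlation functions*, Comm. Math. Phys. 39 (1974).

[RS] Q. I. Rahman, G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.

[R] D. Ruelle, *Extension of the Lee–Yang circle theorem*, Phys. Rev. Lett. 26 (1971).

[SH] S. Sang, T. Hsieh, *Stability of mixed-state quantum phases via finite Markov length*, Phys. Rev. Lett. 134 (2025).

[SSB] K. Su, A. Sarma, M. Bintz, T. Kiely, Y. Bao, M. Fisher, C. Xu, *Spin liquid and superconductivity emerging from steady states and measurements*, preprint, 2024.
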